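\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathsf X}
\renewcommand{\S}{\mathsf S}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\eps}{\varepsilon}

\title{Stealthy random fields with discrete values:\\ rational spectra and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} A stationary sequence with values in a uniformly discrete set is periodic as soon as its spectrum has a gap. On $\Z^d$, Lachi\`eze-Rey proved periodicity when the spectrum lies in a simply connected set. We treat an arbitrary gap and an arbitrary countable set of values, in every dimension. We show that the spectral measure is carried by rational hyperplanes with finitely many directions, which depend only on the size of the gap. In particular it is singular, and a non-constant field cannot be mixing. If the spectrum contains no straight line, the field is a.s. periodic, and for ergodic fields this condition is also necessary. For finitely valued fields we determine all the spectra with a gap: they are the finite unions of rational translates of proper subtori.\\

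{\bf Keywords:} Stealthy processes, spectral gap, periodicity, Szeg\H o's theorem, rigidity, polynomial method

\section{Introduction}

A stationary random system is {\it stealthy} if its spectral measure vanishes on a non-empty open set. Such systems are very rigid \cite{GL,LR}, and more so when both the space and the values are discrete. By a theorem of Szeg\H o and Helson, a finitely valued sequence with a spectral gap is periodic. Borichev, Nishry and Sodin \cite{BNS} and Borichev, Sodin and Weiss \cite{BSW} proved the counterpart for stationary processes on $\Z$ with values in a uniformly discrete set, and \cite{BSW} asks for an extension to $\Z^d$.

For $d\geq2$ a gap does not force periodicity, as one sees by repeating an i.i.d. sequence on every row. Lachi\`eze-Rey \cite[Theorem 7]{LR} obtained periodicity under two assumptions: the values are uniformly discrete, and the spectrum lies in a simply connected subset of the torus. He asked whether the absence of straight lines in the spectrum could replace the second one \cite[Section 4.2]{LR}. Neither condition says anything about a small gap. Bj\"orklund \cite{Bj}, who constructed stealthy point processes on $\R^d$ with an absolutely continuous spectral component, lists that case as open on $\Z^d$, already for $\{0,1\}$-valued fields.

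We remove both assumptions of \cite{LR}. The values are only required to be countable, and any gap is allowed.

\subsection{Random fields and spectra}

Throughout, $\X=(\X_x)_{x\in\Z^d}$ is a complex, square integrable, strongly stationary field. It is {\it discrete} if $\X_0$ takes countably many values. These may be dense in $\mathbb C$. The spectral measure $\S$ on $\T^d=(\R/2\pi\Z)^d$ is defined by
\[
\operatorname{Cov}(\X_x,\X_0)=\int_{\T^d}e^{ix\cdot\theta}\,\S(d\theta),
\]
and its support is the spectrum $\Sp(\X)$. In the proofs we subtract the mean. The spectrum of a function of polynomial growth on $\Z^d$ is the support of its distributional Fourier transform. Almost surely, $\X_x=O((1+|x|)^d)$ and the realisation has spectrum in $\Sp(\X)$: test it against countably many smooth functions supported outside $\Sp(\X)$, as in \cite[Theorem 1]{BSW}.

Write $\tau_su(x)=u(x+s)$. A function is {\it periodic} if it has finitely many translates. A {\it line} of $\T^d$ is a set $\theta+\R\xi$ with $\xi\in\R^d\setminus\{0\}$. A {\it rational flat} is a set $\theta+H$, where $\theta$ has finite order and $H$ is a subtorus, possibly trivial.

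\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $d\geq 1$ and $\delta>0$ there is a finite set $V\subset\Z^d\setminus\{0\}$ with the following property. If $\X$ is discrete and $\S$ vanishes on a ball of radius $\delta$, then $\S$ is carried by
\[
\bigcup_{v\in V}\{\theta\in\T^d:\ v\cdot\theta\in2\pi\Q\}.
\]
\end{theorem}

By spectral projection, $\X-\mathbf E\X_0$ is then an orthogonal sum of stationary fields $\X^v$, $v\in V$, where $\X^v$ is limit periodic along $v$: $\X^v_{N!v}\to\X^v_0$ in $L^2$ as $N\to\infty$. The measure $\S$ is singular, in contrast with the examples of \cite{Bj}. Unless $\X$ is a deterministic constant, some shift $\tau_{Nv}$ is not ergodic, so $\X$ is not mixing.

\begin{theorem}\label{thm:per}
If $\X$ is discrete and $\Sp(\X)$ contains no line, then $\X$ is a.s. periodic. Hence an ergodic discrete field is periodic if and only if its spectrum contains no line.
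\end{theorem}

The second sentence follows because an ergodic periodic field has a finite spectrum. The closure of a line contains a loop that is not contractible in $\T^d$, so Theorem \ref{thm:per} contains \cite[Theorem 7]{LR}. To our knowledge, the removal of uniform discreteness is new even for $d=1$. In that dimension \cite{BSW} also allows a deep zero in place of a gap, which we do not consider.

\begin{theorem}\label{thm:finite}
Let $\X$ take finitely many values and have a spectral gap. Then there are a finite $V\subset\Z^d\setminus\{0\}$ and an integer $N\geq1$ such that $\prod_{v\in V}(\tau_{Nv}-1)\X=0$ a.s. Moreover, $\Sp(\X)$ is a finite union of rational flats.
\end{theorem}

Here each component $\X^v$ has the exact period $Nv$.

\subsection{Examples and discussion}

\begin{example}
Let $\theta+H$ be a rational flat, with $q\theta=0$ and $q\geq2$. Let $(\eta_a)$, $a\in\Z^d/H^\perp$, be i.i.d. uniform $q$-th roots of unity. Then $e^{i\theta\cdot x}\eta_{x+H^\perp}$ is stationary and has spectrum $\theta+H$. By summing independent such fields, every finite union of proper rational flats occurs in Theorem \ref{thm:finite}.
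\end{example}

\begin{example}
Let $\alpha_j\in\T\setminus\{0\}$ be distinct points of finite order converging to a point $\alpha$ of infinite order. Take independent variables $U_j$, uniform modulo the order of $\alpha_j$, and $U'_j$, uniform modulo $2^j$. On $\Z^2$ put
\[
\X_{a,b}=\sum_{j\geq1}e^{i\alpha_j(a+U_j)}\,\mathbf 1\{b+U_j'\in2^j\Z\}.
\]
The sum is a.s. finite, so $\X$ is discrete. Its spectrum consists of the sets $\{\alpha_j\}\times2\pi2^{-j}\Z$ and of the line $\{\alpha\}\times\T$. Thus both conclusions of Theorem \ref{thm:finite} fail for infinitely many values. The field is not periodic, so Theorem \ref{thm:per} must exclude irrational lines too.
\end{example}

For infinitely many values we do not obtain a full description of the possible supports. We leave the following open.

\begin{question}
Are the points of finite order dense in the spectrum of every discrete field?
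\end{question}

\subsection{Multipliers and plan of the paper}

Szeg\H o's argument predicts the next value with a small error and rounds it. Rounding is impossible at the sites that carry rare values. We cancel those sites by multiplying by an integer-valued polynomial of low degree, in the manner of the error locators of coding theory. Such a factor almost preserves the gap. Its non-zero values have modulus at least $1$, so rounding remains possible elsewhere.

Section \ref{sec:tools} constructs these polynomials and the predictors. Section \ref{sec:per} proves Theorems \ref{thm:per} and \ref{thm:finite}. When the spectrum contains lines, prediction fails in some directions and only shows that lower-dimensional slices have a gap. Section \ref{sec:main} turns this into an induction on $d$ and proves Theorem \ref{thm:main}.

Several ingredients are borrowed. Half-space prediction goes back to Helson and Lowdenslager \cite{HL}. The count of zeros in Lemma \ref{lm:siegel} follows the method of Nie and Wang \cite{NW}. The proof of Theorem \ref{thm:finite} adapts a compactness argument of Boyle and Lind \cite{BL}. Its conclusion has the form found by Kari and Szabados \cite{KS} for configurations of low complexity. The core of Lemma \ref{lm:test} is the low-degree test of Rubinfeld and Sudan \cite{RS}.

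\section{Multipliers and prediction}\label{sec:tools}

We assume $\delta<1$. Constants $C,c>0$ depend only on $d$, $\delta$, and the compact set $K$ when there is one. Radii are assumed large. The ball $B$ is Euclidean, has radius $R$ and is centred at a lattice point, and $\lambda B$ is the concentric ball of radius $\lambda R$. We write $\#(f,B)$ for the number of lattice points of $B$ where $f\neq0$.

A {\it gauge} is a function $\gamma:\mathbb C\to[0,\infty]$ such that $\{\gamma\leq\lambda\}$ is finite for each $\lambda<\infty$ and $\inf_{z\neq0}\gamma(z)/|z|>0$. A function $u$ is {\it $\gamma$-tame} on $B$ if $\sum_{x\in B}\gamma(u(x))\leq R^d$. Positive multiples of $\gamma$ are gauges, and so is $z\mapsto\inf_{a-b=z}(\gamma(a)+\gamma(b))$. Hence differences $\tau_su-u$ of tame functions are tame {\it for a gauge that does not depend on $s$}.

Every discrete field has a gauge with $\mathbf E\gamma(\X_0)<\infty$. If its values are $a_1,a_2,\dots$, take $\gamma(a_j)=|a_j|+b_j$ with $b_j\to\infty$ slowly, and $\gamma=\infty$ elsewhere.

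A polynomial has {\it size at most $t$} on $B$ if its degree is at most $t$ and it is bounded by $e^t$ on the real ball $B$. Sizes add under products. A {\it multiplier} is a non-zero polynomial with integer values on $\Z^d$. We use three classical facts.
\begin{itemize}
\item A polynomial of size at most $t$ on $B$ is bounded by $e^t(2\lambda)^t$ on $\lambda B$, $\lambda\geq1$ (Chebyshev).
\item A non-zero polynomial of degree at most $t$ has at most $CtR^{d-1}$ lattice zeros in $B$.
\item For the supremum norm on a ball or a cube, $\|p\|\,\|q\|\leq C^{\deg pq}\|pq\|$. This is Gelfond's inequality \cite[Section 1.6]{BG}, since after rescaling that norm is within a factor $C^{\deg}$ of the largest coefficient.
\end{itemize}

\begin{definition}
A function $f$ is {\rm $(\delta,t)$-stealthy} on $B$ if there is $f^*\in\ell^2(\Z^d)$ such that $\|f^*\|_2\leq e^t$, $|f-f^*|\leq e^{-\delta R}$ on $B\cap\Z^d$, and the spectrum of $f^*$ misses an open ball of radius $\delta$, called the gap. For $d=0$ this means $|f|\leq e^{-\delta R}$.
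\end{definition}

This property passes to smaller balls and to smaller $\delta$.

\begin{lemma}\label{lm:cut}
(a) There is $w=w_{y,r}:\Z^d\to[0,1]$, with spectrum in $B(0,\delta/4)$, such that $1-w\leq e^{-2r}$ on $B(y,r)$ and $w(x)\leq(Cr/|x-y|)^r$. If $p$ has size at most $t$ on $B(y,r)$ and $\log r\leq t\leq r/2$, then $\sum_x(1+|x-y|)^d|p(x)|w(x)\leq e^{Ct}$.

(b) Let $f_1,\dots,f_s$ be $(\delta,t)$-stealthy on $B$ with a common gap, and let $p_1,\dots,p_s$ have size at most $t$, where $\log(sR)\leq t\leq\delta R/8$. Then $\sum p_if_i$ is $(\delta/2,Ct)$-stealthy on $B$, with a concentric gap.
\end{lemma}

\begin{lemma}\label{lm:siegel}
Let $1\leq D\leq R/2$ be an integer and let $E\subset B\cap\Z^d$ satisfy $2|E|<D^d$. There is a multiplier of size at most $CD\log(R/D)$ on $B$ that vanishes on $E$ and has at most $C|E|(R/D)^{d-1}$ lattice zeros in $B$.
\end{lemma}

A sublattice $W$ of rank $d'$ is identified with $\Z^{d'}$ through a fixed basis. The {\it $W$-slice of $f$ at $z$} is the function $f(z+\cdot)$ on $W$.

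\begin{lemma}\label{lm:slice}
Let $K\subsetneq\T^d$ be compact. There are $c\in(0,\delta)$ and a finite family $\mathcal W$ of sublattices of rank less than $d$ with the following property. Suppose that $f$ has spectrum in a translate of $K$, that $\|f\|_2\leq e^t$ with $t\leq cr$, and that $|f|\leq e^{-\delta r}$ on $B(y,r)$. Then for every $x\in B(y,(1+c)r)$ there is $W\in\mathcal W$ such that the $W$-slices of $f$ at all lattice points of $B(x,cr)$ are $(c,t)$-stealthy on the ball of radius $cr$ about $0$. The corresponding pieces of slices lie in $B(y,2r)$.

If $K$ contains no line, one can always take $W=\{0\}$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lm:cut}]
(a) Let $m=\lceil r\rceil+1$ and $a=\delta/(8\sqrt d)$. Let $\zeta\in\R^d$ have i.i.d. coordinates with density proportional to $(\sin(as/m)/(as/m))^{2m}$. Its characteristic function is supported in $B(0,\delta/4)$, and $\mathbf P(|\zeta|>s)\leq(C_0r/s)^{2r}$. Take $w(x)=\mathbf P(|x-y+\zeta|\leq(1+eC_0)r)$. The bound on the sum follows from Chebyshev's growth estimate.

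(b) Use $\sum p_iwf_i^*$, where $w$ is the cutoff of $B$. A polynomial factor does not enlarge the spectrum, and $w$ enlarges it by at most $\delta/4$. The norm is at most $e^{Ct}$. The error on $B$ is at most $s(e^{t-\delta R}+e^{2t-2R})\leq e^{-\delta R/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:siegel}]
We may assume that $B$ is centred at $0$ and $E\neq\emptyset$. The integer-valued polynomials $\binom x\alpha=\prod_i\binom{x_i}{\alpha_i}$, $\alpha\in[0,D)^d$, are bounded on $B$ by $Q=e^{CD\log(R/D)}$, and we may assume $Q\geq R$. By Siegel's lemma \cite[Section 2.9]{BG}, $m$ homogeneous linear equations in $2m$ unknowns, with integer coefficients bounded by $Q$, have a non-zero integer solution bounded by $2mQ$. So any $2|E|$ of these polynomials have a non-zero integer combination, with coefficients bounded by $2|E|Q$, that vanishes on $E$. Hence all but fewer than $2|E|$ of the $\alpha\in[0,D)^d$ are lexicographic leading exponents of such combinations. Choose one combination for each of these exponents, and let $Z$ be the set of their common lattice zeros in $B$.

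Let $\Lambda$ be the set of exponents that lead no polynomial vanishing on $Z$. The corresponding monomials form a basis of the functions on $Z$, so $|\Lambda|=|Z|$. The set $\Lambda$ lies in $[0,2R]^d$, is stable under decreasing coordinates, and has fewer than $2|E|<D^d$ points in $[0,D)^d$. So each $\alpha\in\Lambda$ has a coordinate $\alpha_i<D$. Divide the other coordinates by $\lceil(2R+1)/D\rceil$ and round down. The result is in $\Lambda\cap[0,D)^d$, whence $|Z|\leq2d|E|\lceil(2R+1)/D\rceil^{d-1}$.

Finally, combine the chosen polynomials with independent coefficients uniform in $\{0,\dots,|B\cap\Z^d|\}$. By a union bound, with positive probability the combination has no lattice zero in $B\setminus Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:slice}]
Multiplying by a character, we may assume that the spectrum lies in $K$. Fix a unit vector $\xi$.

\emph{Step 1: approximation.} Let $K'$ be compact and contain no line of direction $\xi$. We claim that the trigonometric polynomials with frequencies in $\{m\cdot\xi\leq-1\}$ are dense in $C(K')$. Let $\mu$ be a measure on $K'$ annihilating them. By compactness there is $b>0$ such that every line of direction $\xi$ has a point at distance more than $2b$ from $K'$. Let $\psi$ be smooth and supported in $B(0,b)$. The function $s\mapsto(\mu*\psi)(\theta+s\xi)$ is an absolutely convergent exponential sum whose frequencies are bounded above. It therefore extends holomorphically to the lower half-plane, continuously up to the boundary. It vanishes on an interval, hence everywhere. So $\mu*\psi=0$ for all such $\psi$, and $\mu=0$.

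\emph{Step 2: two filters.} Let $W=\Z^d\cap\xi^\perp$ and let $\pi:\T^d\to\widehat W$ be the restriction of characters. The fibres of $\pi$ are the closures of the lines of direction $\xi$. Choose small concentric closed balls $O\subsetneq O'$ in the open set $\pi(\T^d\setminus K)$. Then $K'=K\cap\pi^{-1}(O')$ contains no line of direction $\xi$. By Step 1 there is $p$, with frequencies in $\{m\cdot\xi\leq-1\}$, such that $|1-p|\leq0.1$ on $K'$. Choose also a trigonometric polynomial $q$ with frequencies in $W$ such that $0\leq q\leq1$, $q\geq0.9$ on $\pi^{-1}(O)$ and $q\leq0.1$ off $\pi^{-1}(O')$. If $W=\{0\}$, or if $K$ contains no line, take instead $W=\{0\}$, $O=O'=\widehat W$, $K'=K$ and $q=1$.

Let $\beta_j(s)=\sum_{i=j}^{2j}\binom{2j}is^i(1-s)^{2j-i}$. It maps $[0,1]$ to itself, and $|\beta_j(s)|\leq2^{-j}$ and $|1-\beta_j(1-s)|\leq2^{-j}$ for $|s|\leq0.1$. Put $P=\beta_j(p)$ and $\chi=\beta_{Jj}(q)$, with $J$ a large constant. Then $|\chi(1-P)|\leq2^{-j}$ on $K$. The frequencies $m$ of $\chi P$ satisfy $m\cdot\xi\leq-j$ and $|m|\leq C_\xi j$, and its coefficients have $\ell^1$ norm at most $C_\xi^j$.

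\emph{Step 3: prediction.} Write $f=f_1+f_2+f_3+f_4$ by multiplying $\hat f$ by the four terms of
\[
1=\chi P+\chi(1-P)+(1-\chi)\mathbf 1_{\pi^{-1}(O)}+(1-\chi)\mathbf 1_{\T^d\setminus\pi^{-1}(O)}.
\]
We have $\|f_2\|_2,\|f_3\|_2\leq2^{-j}e^t$. Each $W$-slice of $f_4$ has norm at most $e^t$, and its Fourier transform vanishes on $O$.

Take $j=\lfloor ar\rfloor$ with $a=a_\xi$ small. Then $C_\xi^j\leq e^{\delta r/2}$, and the frequencies of $\chi P$ satisfy
\[
|r\xi+m|^2\leq r^2-2rj+C_\xi^2j^2\leq(r-j/2)^2.
\]
So within distance $j/2$ of $y+r\xi$, the function $f_1$ involves only values of $f$ in $B(y,r)$, and $|f_1|\leq e^{-\delta r/2}$. If $t\leq ar/10$, we get $|f-f_4|\leq e^{-ar/2}$ within distance $ar/3$ of $y+r\xi$.

Cover the unit sphere by finitely many balls $B(\xi,a_\xi/10)$ and take $c$ small. This treats $|x-y|\geq(1-c)r$. For the remaining points take $W=\{0\}$.
\end{proof}

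\section{Periodicity of discrete fields}\label{sec:per}

Theorems \ref{thm:per} and \ref{thm:finite} follow from two deterministic statements. The second is the Szeg\H o--Helson theorem on $\Z^d$.

\begin{proposition}\label{prop:unique}
Let $K_0\subset\T^d$ be compact and contain no line, and let $\gamma$ be a gauge. There is $r_0$ with the following property. If $h$ has spectrum in $K_0$, is $\gamma$-tame on $B(0,r)$ for all $r\geq1$, and vanishes on $B(0,r_0)$, then $\{h\neq0\}$ has density zero.
\end{proposition}

\begin{proposition}\label{prop:szego}
For every $d\geq1$ and $\delta$ there is a finite $V\subset\Z^d\setminus\{0\}$ such that, for every finite $F\subset\mathbb C$, some operator $P_N=\prod_{v\in V}(\tau_{Nv}-1)$ annihilates all $u:\Z^d\to F$ whose spectrum misses a ball of radius $\delta$.
\end{proposition}

\subsection{Spectra without lines}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
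The pairs $(\theta,\xi)$ with $|\xi|=1$ form a compact set. So for small $\delta$ the closed $\delta$-neighbourhood $K$ of $K_0$ still contains no line. Take $c$ from Lemma \ref{lm:slice}, put $r_i=(1+c)^ir_0$, and for $i\geq1$ let
\[
E_i=\{x\in B(0,r_i):\ 0<|h(x)|\leq2e^{-c^2r_{i-1}}\}.
\]
As $\gamma(z)\to\infty$ when $0\neq z\to0$, we have $|E_i|=o(r_i^d)$ as $r_i\to\infty$, uniformly in $h$. Lemma \ref{lm:siegel} gives a multiplier $H_i$ vanishing on $E_i$, of size at most $\eps(r_i)r_i$ on $B(0,r_i)$, where $\eps(r)\to0$. On $B(0,2r_i)$ the product $G_i=H_1\cdots H_i$, with $G_0=1$, has size at most
\[
t_i=\log(2r_i)+Cr_i\sum_{j=1}^i\eps(r_j)(1+i-j)(1+c)^{j-i}.
\]
The ratio $t_i/r_i$ tends to $0$, and it is uniformly small if $r_0$ is large.

We show by induction that $G_ih=0$ on $B(0,r_i)$. This holds for $i=0$. Suppose that it holds for $i$. Tameness gives $|h(x)|\leq C_\gamma(1+|x|)^d$, so $f=G_iw_{0,2r_i}h$ has $\|f\|_2\leq e^{Ct_i}\leq e^{cr_i}$. Its spectrum lies in $K$. Lemma \ref{lm:slice} yields $|G_ih|\leq2e^{-c^2r_i}$ on $B(0,r_{i+1})$. Since $G_i$ is integer-valued, $G_ih$ vanishes there outside $E_{i+1}$. Hence $G_{i+1}h=0$ on that ball.

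It follows that $\#(h,B(0,r_i))\leq Ct_ir_i^{d-1}=o(r_i^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
Take a gauge with $\mathbf E\gamma(\X_0)<\infty$. By the ergodic theorem, there is a.s. a least integer $\Lambda\geq1$ such that $\X$ is $\gamma/\Lambda$-tame on all $B(0,r)$, $r\geq1$. Let $r_0(\Lambda)$ be given by Proposition \ref{prop:unique} for differences of two such functions. The variable $(\Lambda,\X|_{B(0,r_0(\Lambda))})$ takes countably many values. By Poincar\'e recurrence, for each basis vector $e_i$ there is a.s. an $m\geq1$ such that it takes the same value at $\X$ and at $\tau_{me_i}\X$. Then $\{\tau_{me_i}\X\neq\X\}$ has density zero.

For each fixed $m$, this density is the conditional probability of $\X_{me_i}\neq\X_0$ given the invariant $\sigma$-algebra. So $\tau_{me_i}\X=\X$ a.s. on the event that the density vanishes.
\end{proof}

\subsection{Finitely many values}

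\begin{proof}[Proof of Proposition \ref{prop:szego}]
We use induction on $d$, and the fact that for bounded $g$,
\begin{equation}\label{eq:square}
(\tau_s-1)^2g=0\quad\Longrightarrow\quad(\tau_s-1)g=0.
\end{equation}
Apply Lemma \ref{lm:slice} to the complement of a ball of radius $\delta/2$. For $W\in\mathcal W$ of positive rank, let $V_W\subset W$ be given by the induction for the radius $c/2$. Put $V=\{e_1\}\cup\bigcup_WV_W$.

Consider the functions $h=P_Ng$, where $g$ has values in $F-F$ and a gap of radius $\delta$. Their values lie in a finite set $F'$ that does not depend on $N$. Choose $N$ suitable for $F'$ on every $W$. We claim that there is $r_0$ such that, for $r\geq r_0$, any such $h$ vanishing on $B(0,r)$ vanishes on $B(0,r+1)$.

Otherwise there are counterexamples $h_r=P_Ng_r$ with $r\to\infty$, and points $x_r\in B(0,r+1)$ with $h_r(x_r)\neq0$. By Lemma \ref{lm:slice}, some $W$-slice of $w_{0,2r}h_r$ at $x_r$ is $(c,C\log r)$-stealthy on the ball of radius $cr$. Pass to a subsequence along which $W$ is fixed, the gaps of the slices converge, and $\tau_{x_r}g_r\to g$ pointwise. The limit $h=P_Ng$ has $h(0)\neq0$, so $W\neq\{0\}$.

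The approximants of the slices have norm at most $r^C$, so we may pass to the limit against Schwartz test functions. Thus $h|_W$ has a gap of radius $c/2$. By induction $Ph=0$ on $W$, where $P=\prod_{v\in V_W}(\tau_{Nv}-1)$. But $h|_W=Pg'$ for a bounded $g'$. Applying \eqref{eq:square} to each factor gives $h|_W=0$, a contradiction.

By the claim, two translates of $P_Nu$ that agree on $B(0,r_0)$ are equal. So $P_Nu$ has at most $m_0$ translates, with $m_0$ independent of $u$. For $N'=Nm_0!$ we get $(\tau_{N'e_1}-1)P_{N'}u=0$, and \eqref{eq:square} gives $P_{N'}u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The first assertion is Proposition \ref{prop:szego} applied to the realisations.

Finite unions of rational flats are algebraic sets, so there is a minimal one containing $\Sp(\X)$. Write it as $A_1\cup\dots\cup A_s$, with no flat contained in another. Suppose that $A_1=\theta_1+H$ is not contained in $\Sp(\X)$. By minimality, $\dim H\geq1$. For each $j>1$ choose a binomial $e^{iv\cdot\theta}-\zeta$, with $\zeta$ a root of unity, that vanishes on $A_j$ but not identically on $A_1$. Let $p$ be their product, and $p(\tau)$ the corresponding combination of shifts.

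The field $p(\tau)\X$ has spectral measure $|p|^2\S$, which is carried by $A_1$. So $e^{-i\theta_1\cdot x}(p(\tau)\X)_x$ is a finitely valued, weakly stationary field on $\Z^d/H^\perp\simeq\Z^{\dim H}$, and it has a gap. By Proposition \ref{prop:szego}, $|p|^2\S$ is carried by finitely many rational flats strictly inside $A_1$. The set $A_1\cap\{p=0\}$ is also a finite union of such flats. This contradicts minimality.
\end{proof}

\section{Arbitrary gaps}\label{sec:main}

\subsection{A local statement}

The induction on $d$ requires a statement on a finite ball, in which only a multiple of the function has a gap.

\begin{definition}
A pair $(u,G)$ is {\rm $(\delta,\eps,\gamma)$-admissible} on $B$ if $u$ is $\gamma$-tame on $B$, $G$ is a multiplier of size at most $\eps R$ on $B$, and $Gu$ is $(\delta,\eps R)$-stealthy on $B$.
\end{definition}

Let $\N=\{1,2,\dots\}$. For a finite $V\subset\Z^d\setminus\{0\}$ and $n\in\N^V$, put
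\[
\Delta_n=\prod_{v\in V}(\tau_{n_vv}-1),\qquad G^{[k]}=\prod_{j\in\{0,\dots,k\}^V}\tau_{\sum_vj_vn_vv}\,G,\qquad Z_k(u,G)=\{G^{[k]}\Delta_n^ku\neq0\}.
\]
We say that a property holds {\it for divisible $n$ and large $R$} if, for every gauge $\gamma$, there is $N$ such that it holds for all $n\in(N\N)^V$ and $R\geq R_0(n)$. The numbers $N$ and $R_0$ may depend on all the parameters, but not on the pair. The gauge is always chosen after $\eps$.

\begin{proposition}\label{prop:local}
For every $d\geq0$ and $\delta$ there is a finite $V\subset\Z^d\setminus\{0\}$ with the following property. Let $A\geq1$, let $\eps$ be small in terms of $d,\delta,A$, and put $k=\lceil\log(1/\eps)\rceil^{2d}$. For divisible $n$ and large $R$, every $(\delta,\eps,\gamma)$-admissible pair on $B$ satisfies
\[
|Z_k(u,G)\cap\tfrac1{100}B|\leq\eps^AR^d.
\]
\end{proposition}

For $d=0$ take $V=\emptyset$. Then $u$ is a number in the finite set $\{\gamma\leq1\}$ and $|u|\leq|Gu|\leq e^{-\delta R}$, so $u=0$. From now on $d\geq1$, and {\it we assume the proposition in all smaller dimensions}.

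Since $n$ is fixed before $R$, the shifts above move only $o(R^d)$ points across the boundary of a ball. We use this without comment, together with two observations.
\begin{itemize}
\item[(i)] $Z_k(\Delta_n^lu,G^{[l]})=Z_{k+l}(u,G)$. If $k'\leq k$ and $V'\subset V$, each point of $Z_k$ is sent into the set $Z_{k'}$ formed with $V'$ by one of the $(k+1)^{|V|}$ shifts that define $G^{[k]}$.
\item[(ii)] Let $(u,G)$ be $(\delta,\eps,\gamma)$-admissible on $B$. Let $H$ have size at most $t$ on $\frac34B$, where $(k+1)^{|V|}\eps R\leq t\leq\delta R/100$. Then $HG^{[k]}\Delta_n^ku$ is a combination of translates of $Gu$ with polynomial coefficients. By Lemma \ref{lm:cut} it is $(\delta/2,Ct)$-stealthy on $\frac34B$. In particular, $(\Delta_n^ku,G^{[k]})$ is $(\delta/2,C(k+1)^{|V|}\eps,\gamma')$-admissible on $\frac12B$, with $\gamma'$ independent of $n$.
\end{itemize}

The proof rests on four lemmas. The first spreads sparsity from a small ball to a large one, with a gain.

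\begin{lemma}\label{lm:grow}
For every $\delta$ there is a finite $V\subset\Z^d\setminus\{0\}$ containing $e_1$ with the following property. For $A\geq1$ and small $\eps$ there is $k\leq C\log^{2d-1}(1/\eps)$ such that, for divisible $n$ and large $R$, the following holds. Let $(u,G)$ be $(\delta,\eps^{3d},\gamma)$-admissible on $B$, let $r=\eps^{2d}R$ and let $0\leq\sigma\leq\eps^{3d}$. If $\#(Gu,B(y,r))\leq\sigma r^d$ for some lattice point $y\in\frac1{16}B$, then
\[
|Z_k(u,G)\cap\tfrac14B|\leq(\eps\sigma+\eps^A)R^d.
\]
\end{lemma}

The second provides multipliers at scales far below the degree of $G$.

\begin{lemma}\label{lm:loc}
For every $\eps>0$ there is $\eps_1>0$, and for every gauge there is $r_1$, such that the following holds for large $R$. Let $(u,G)$ be $(\delta,\eps_1,\gamma)$-admissible on $B$. There is a set $Y$ of at least $cR^d$ lattice points of $\frac1{100}B$ such that, for $y\in Y$ and $r_1\leq r\leq R/2$, some pair $(u,G')$ is $(\delta/2,\eps,c\gamma)$-admissible on $B(y,r)$. All the gaps are concentric.
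\end{lemma}

The third lowers the order of the differences, at a cost polynomial in $k$.

\begin{lemma}\label{lm:test}
Given $V$, $k\geq1$, $\rho>0$ and $\gamma$, there is $L_0$ such that the following holds for $L\geq L_0$, $N\geq1$ and $R$ large in terms of all of these. If $h$ is $\gamma$-tame on $B$ and $\#(\Delta_n^kh,\frac14B)\leq\rho R^d$ for all $n\in N\{1,\dots,L\}^V$, then
\[
\#(\Delta_nh,\tfrac14B)\leq(500k^3)^{|V|}\rho R^d\qquad\text{for all }n\in N\{1,\dots,2L\}^V.
\]
\end{lemma}

Together they give sparsity without any initial assumption.

\begin{lemma}\label{lm:seed}
Let $V$ be given by Lemma \ref{lm:grow} for $\delta/8$. For every $\rho>0$ there is $\eps_1>0$ such that, for divisible $n$ and large $R$, every $(\delta,\eps_1,\gamma)$-admissible pair on $B$ satisfies $\#(\Delta_n^2u,\frac1{100}B)\leq\rho R^d$.
\end{lemma}

\subsection{Proofs of Proposition \ref{prop:local} and Theorem \ref{thm:main}}

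\begin{proof}[Proof of Proposition \ref{prop:local}]
Take $V$ as in Lemma \ref{lm:seed}. Fix $\lambda_0$ small in terms of $d,\delta,A$, let $\eps$ be much smaller, and set
\[
\eta_i=\max(\lambda_i,\eps)^{1/(6d)},\qquad\lambda_{i+1}=\sqrt{\eta_i}\,\lambda_i,
\]
stopping when $\lambda_i<\eps^{A+1}$. While $\lambda_i\geq\eps$, the numbers $\log(1/\lambda_i)$ grow geometrically. After that only $O_A(1)$ steps remain. Hence $\sum_i\log^{2d-1}(1/\eta_i)=O_A(\log^{2d-1}(1/\eps))$.

We construct $k_0=2$ and $k_{i+1}\leq k_i+C\log^{2d-1}(1/\eta_i)$, all at most $k$, such that
\[
|Z_{k_i}(u,G)\cap\tfrac1{100}B|\leq\lambda_iR^d.
\]
For $i=0$ this follows from Lemma \ref{lm:seed}. Suppose that it holds for $i$. Since $\eta_i^{3d}\geq\sqrt\eps$, observation (ii) shows that $(\Delta_n^{k_i}u,G^{[k_i]})$ is $(\delta/8,\eta_i^{3d},\gamma')$-admissible on $\frac12B$. By averaging over centres in $\frac1{200}B$, the hypothesis of Lemma \ref{lm:grow} holds on $\frac12B$ with parameter $\eta_i$ and $\sigma=C\lambda_i\leq\eta_i^{3d}$. Apply that lemma with the exponent $6d(A+1)+1$. As $\eta_i^{6d(A+1)}\leq\lambda_i$, it gives the bound $C\eta_i\lambda_iR^d\leq\lambda_{i+1}R^d$.

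Passing from the last $k_i$ to $k$ costs a factor at most $2(k+1)^{|V|}\leq1/\eps$, by (i). For $N$, take the product of the finitely many integers required.
\end{proof}

This closes the induction, so Lemma \ref{lm:seed} holds in every dimension.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Renaming $\delta$, let the gap have radius $2\delta$. Fix $\rho>0$, and take $V$ and $\eps_1<1/2$ from Lemma \ref{lm:seed}. Choose a gauge with $\mathbf E\gamma(\X_0)\leq\rho$. Then $\X$ is tame on $B=B(0,R)$ with probability at least $1-C\rho$. The function $w_{0,R}\X$ has a gap of radius $\delta$, and $\mathbf E\|w_{0,R}\X\|_2^2=O(R^d)$. So $(\X,1)$ is $(\delta,\eps_1,\gamma)$-admissible with probability at least $1-C\rho-o(1)$. Take expectations in Lemma \ref{lm:seed} and let $R\to\infty$. We obtain $N$ such that
\[
\mathbf P\big((\Delta_n^2\X)_0\neq0\big)\leq C\rho\qquad\text{for all }n\in(N\N)^V.
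\]
The variable $(\Delta_n^2\X)_0$ is a signed sum of $4^{|V|}$ variables with the law of $\X_0$. By uniform integrability,
\[
\int\prod_{v\in V}|e^{in_vv\cdot\theta}-1|^4\,\S(d\theta)=\mathbf E|(\Delta_n^2\X)_0|^2\leq\omega(\rho),
\]
where $\omega(\rho)$ is independent of $n$ and tends to $0$ with $\rho$. Average over $n\in N\{1,\dots,L\}^V$ and let $L\to\infty$. If $v\cdot\theta\notin2\pi\Q$ for all $v\in V$, the averaged integrand tends to $6^{|V|}$. By Fatou's lemma the set of these $\theta$ has measure at most $\omega(\rho)$. Let $\rho\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:grow}}

Apply Lemma \ref{lm:slice} to the complement of a ball of radius $\delta/2$, obtaining $c$ and $\mathcal W$. For $W\in\mathcal W$, let $V_W\subset W$ be given by Proposition \ref{prop:local} for the radius $c/2$. Put $V=\{e_1\}\cup\bigcup_WV_W$. Let $r_i=(1+c)^ir$, and let $I\leq C\log(1/\eps)$ be the first index with $r_I\geq R/3$. Then $B(y,r_I)\supset\frac14B$, and $B(y,2r_i)\subset\frac34B$ for $i<I$. Put $l=\lceil\log(1/\eps)\rceil^{2d-2}$ and $k=Il$.

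Lemma \ref{lm:siegel} with $D=\lceil\eps^2r\rceil$ gives the following.
\begin{itemize}
\item[$(*)$] If $s\leq\eps^{3d}$, any set of at most $sr^d$ lattice points of $B$ lies in the zero set of a multiplier of size at most $\eps r$ on $B$, with at most $C\eps^2sR^d$ lattice zeros in $B$.
\end{itemize}
We use $(*)$ to construct $H_0$ with $s=\sigma$, and $H_1,\dots,H_I$ with $s=\eps^{A+3d}$, so that
\begin{equation}\label{eq:inv}
G_iu_i=0\text{ on }B(y,r_i),\quad\text{where }u_i=\Delta_n^{il}u,\quad G_i=G^{[il]}\prod_{j=0}^iH_j^{[(i-j)l]}.
\end{equation}
This suffices. Indeed, for $i=I$ it places $Z_k(u,G)\cap\frac14B$ in the zero sets of the shifted $H_j$. These have at most
\[
C(k+1)^{|V|}(\eps^2\sigma+I\eps^{A+2})R^d\leq(\eps\sigma+\eps^A)R^d
\]
points there.

Choose $H_0$ vanishing on $\{Gu\neq0\}\cap B(y,r)$. Suppose that \eqref{eq:inv} holds for some $i<I$. On $\frac34B$, the multiplier $G_i$ has size at most $(I+2)(k+1)^{|V|}\eps r\leq\eps^{3/4}r$. By (ii), $G_iu_i$ is $(\delta/2,\eps^{2/3}r)$-stealthy there. Its approximant is bounded by $e^{-3\delta R/8}\leq e^{-\delta r_i}$ on $B(y,r_i)$, so Lemma \ref{lm:slice} applies to it.

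Let $\Omega_W$ be the set of lattice points $z\in B(y,(1+2c)r_i)$ at which the $W$-slice of $G_iu_i$ is $(c/2,\eps^{2/3}r)$-stealthy on the ball of radius $cr_i$, this piece of slice lying in $B(y,2r_i)$. We have shown that, for each $x\in B(y,r_{i+1})$, all lattice points of $B(x,cr_i)$ belong to one $\Omega_W$.

Fix $W$, of rank $d'$, and put $A'=A+3d+2d^2+1$. The function $u_i$ is tame on $B(y,2r_i)$ for a gauge $\gamma_i$ that depends on $\gamma$ and $\eps$, but not on $n$. By Markov's inequality, for all but $C\eps^{A'}r_i^d$ points $z\in\Omega_W$, the slice of $u_i$ at $z$ is $\eps^{A'}\gamma_i$-tame on the ball of radius $cr_i$. Call these points good. At a good point, either $G_i$ vanishes on the whole slice, or the slice of $(u_i,G_i)$ is $(c/2,\sqrt\eps,\eps^{A'}\gamma_i)$-admissible.

Apply Proposition \ref{prop:local} in dimension $d'$, with parameter $\sqrt\eps$ and exponent $2A'$. Its order of differences is some $l'\leq l$. Let $E_W$ be the set of good points in $Z_{l'}(u_i,G_i)$, formed with $V_W$. Each point of $E_W$ has at most $\eps^{A'}r_i^{d'}$ points of $E_W$ within distance $cr_i/100$ in its slice. At most $Cr_i^{d-d'}$ cosets of $W$ meet $\Omega_W$, and in each coset $\Omega_W$ is covered by $C$ sets of that diameter. So $|E_W|\leq C\eps^{A'}r_i^d$.

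By (i), and counting also the points that are not good,
\[
|Z_l(u_i,G_i)\cap B(y,r_{i+1})|\leq C(l+1)^{|V|}\eps^{A'}R^d\leq\eps^{A+3d}r^d.
\]
Choose $H_{i+1}$ vanishing on this set. Since $G_{i+1}$ and $H_{i+1}G_i^{[l]}$ have the same zeros, \eqref{eq:inv} holds for $i+1$. Only finitely many gauges were used, none depending on $n$, so a single $N$ serves for all steps.\qed

\subsection{Proof of Lemma \ref{lm:loc}}

Put $t=\lceil\eps_1R\rceil$, and let $f^*$ be the approximant of $Gu$.

\emph{Step 1: a bounded multiple of $G$.} Let $Q$ be the coordinate cube inscribed in $\frac1{200}B$, and $\mu$ the product of the arcsine laws on its sides. Consider the space of products $Gp$, with $p$ real of degree at most $t$ in each variable. Let $\kappa$ be its reproducing kernel in $L^2(\mu)$. Then $\int\kappa(z,z)\,d\mu=(t+1)^d$. These products have degree at most $2t$ in each variable, so the Chebyshev basis gives $\kappa(z,z)\leq(4t+1)^d$ on $Q$. Therefore $\kappa(z,z)\geq(t+1)^d/2$ on a set of $\mu$-measure at least $4^{-d}/2$.

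Remove a thin boundary layer. We are left with a set of such points $z$ that has volume at least $cR^d$ and lies at distance at least $cR$ from $\partial Q$. For each of them, $g=\kappa(\cdot,z)/\kappa(z,z)$ satisfies
\[
g=Gp,\qquad g(z)=1,\qquad\sup_Q|g|\leq C,\qquad\sup_Q|p|\leq C^t.
\]
The third property is Cauchy--Schwarz. The fourth is Gelfond's inequality, since $\sup_Q|G|\geq1$.

Round these points $z$ to nearest lattice points $y$. By the Hardy--Littlewood maximal inequality, at least half of the points $y$ satisfy $\sum_{x\in B\cap B(y,r)}\gamma(u(x))\leq Cr^d$ for all $r\geq1$. They form $Y$. This gives the required tameness, and $|u(x)|\leq C_\gamma(1+|x-y|)^d$ on $B$.

Fix $y\in Y$ and a small constant $c_1$, and put $F=p\,w_{y,c_1R}f^*$. It has a gap of radius $3\delta/4$. If $\eps_1$ is small, Lemma \ref{lm:cut}(a) and the growth estimate for $p$ give
\begin{equation}\label{eq:F}
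|F|\leq1\text{ off }Q,\qquad|F|\leq C(1+|u|)\text{ on }Q,\qquad|F-gu|\leq e^{-c_1R}\text{ on }B(y,c_1R).
\end{equation}
For $r\geq c_1R$ we can take $G'=G$, provided $\eps_1\leq c_1\eps$. Assume from now on that $r_1\leq r\leq c_1R$.

\emph{Step 2: return to integer values.} Let $a$ be small in terms of $\eps$, and put $D=\lceil ar\rceil$ and $j=\lceil a^3r\rceil$. Write $\|\cdot\|$ for the supremum norm on $B(y,r)$.

By Bernstein's inequality, a polynomial of degree $m$ bounded by $1$ on $[-1,1]$ is bounded by $\max_\pm|\zeta\pm\sqrt{\zeta^2-1}|^m$ at $\zeta\in\mathbb C$. Apply it in each variable, recalling that $y$ is at distance at least $cR$ from $\partial Q$. We get $|g(y+\zeta)|\leq Ce^{C\eps_1|\zeta|}$ for $\zeta\in\mathbb C^d$. Let $g_j$ be the Taylor polynomial of $g$ of degree $j$ at $y$. Cauchy's estimate at radius $r/\eps_1$ gives
\[
\|g-g_j\|\leq Ce^{Cr}\eps_1^{\,j}\leq e^{-2r}
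\]
if $\eps_1$ is small in terms of $a$. In particular $\|g_j\|\geq1/2$.

Let $\mathcal P_D$ be the space of real polynomials of degree less than $D$ in each variable. The normed quotient $\mathcal P_D/g_j\mathcal P_{D-j}$ has dimension $\nu\leq djD^{d-1}$. An $e^{-2r}$-separated subset of its ball of radius $e^r$ has at most $e^{4r\nu}$ elements, and $4r\nu<D^{d+1}$ for small $a$. On the other hand, there are at least $e^{D^{d+1}}$ polynomials $\sum_{\alpha\in[0,D)^d}b_\alpha\binom{x-y}\alpha$ with integers $0\leq b_\alpha\leq e^D$. All have norm at most $e^{CD\log(r/D)}\leq e^r$. So two of them are $e^{-2r}$-close in the quotient.

Their difference is a multiplier $G'$ with $\|G'-g_jp'\|\leq e^{-2r}$ for some $p'\in\mathcal P_{D-j}$. By Gelfond's inequality, both $G'$ and $p'$ have size at most $Ca\log(1/a)r$.

\emph{Step 3: conclusion.} The function $p'w_{y,r}F$ has a gap of radius $\delta/2$. By \eqref{eq:F} and Lemma \ref{lm:cut}(a), its $\ell^2$ norm is at most $e^{\eps r}$ if $a$ is small and $r_1$ is large. On $B(y,r)$ it differs from $G'u$ by at most
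\[
|G'-p'g|\,|u|+|p'|\,|gu-F|+|p'F|\,e^{-2r}\leq e^{-r/2}.
\]
So $(u,G')$ is admissible.\qed

\subsection{Proof of Lemma \ref{lm:test}}

\emph{Step 1: one variable.} Let $g:\Z\to\mathbb C$. Put $c_i=(-1)^{i+1}\binom ki$ and $g_s(x)=\sum_{i=1}^kc_ig(x+is)$. Say that $(x,s)$ {\it fails} if $g_s(x)\neq g(x)$, that is, if $(\tau_s-1)^kg(x)\neq0$. Let $bL^2$ be the number of failing pairs with $1\leq x\leq(k+3)L$ and $1\leq s\leq L$. Let $J=\{1,\dots,3L\}$. We claim that, for every finite $F\subset\mathbb C$, $L\geq10k(|F|+1)$ and $1\leq m\leq2L$,
\begin{equation}\label{eq:test}
|\{1\leq x\leq L:\ g(x+m)\neq g(x)\}|\leq100k^2bL+|\{x\in J:\ g(x)\notin F\}|.
\end{equation}
We may assume that the right side is less than $L$.

Fix $x\in J$. For all but $2kbL^2$ pairs $(s,t)\in\{1,\dots,L\}^2$, none of the pairs $(x+is,t)$ and $(x+it,s)$, $1\leq i\leq k$, fails. In that case
\[
g_s(x)=\sum_{i,j=1}^kc_ic_jg(x+is+jt)=g_t(x).
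\]
So $g_s(x)$ takes one value $P(x)$ for all but $2kbL$ values of $s\leq L$. Consequently $P=g$ at all but $2bL$ points of $J$.

Let $x,x+k\in J$, and pick integers $1\leq s\leq L/2$ and $0\leq t\leq L/(2k)$ at random. Outside an event of probability at most $18k^2b<1$, we have $P(x+j)=g_{s+jt}(x+j)$ for $0\leq j\leq k$, and no pair $(x+is,1+it)$ with $1\leq i\leq k$ fails. Then
\[
P(x)=\sum_{i,j=1}^kc_ic_j\,g\big(x+is+j(1+it)\big)=\sum_{j=1}^kc_jP(x+j).
\]
So $P$ is a polynomial of degree less than $k$ on $J$. It lies in $F$ at more than $L>k|F|$ points, hence it is constant. The left side of \eqref{eq:test} is then at most $4bL$, which proves the claim.

\emph{Step 2: one direction at a time.} For each $v\in V$ in turn, we replace the factor $(\tau_{n_vv}-1)^k$, $n_v\leq NL$, by $\tau_{n_vv}-1$, $n_v\leq2NL$. Let $g$ be the image of $h$ under the current factors of the other directions. It is tame on $\frac12B$ for a gauge independent of $N$, $L$ and $n$. So there is a finite set $F$, also independent of them, such that $g\notin F$ at no more than $\rho R^d$ points of $\frac12B$. This determines $L_0$.

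Cut each progression $x+Nv\Z$ into blocks of length $L$, and sum \eqref{eq:test} over the blocks that meet $\frac14B$. Each failing pair is counted at most $k+3$ times. A bound $\rho'R^d$ with $\rho'\geq\rho$ thus becomes $(100k^2(k+3)\rho'+3\rho+o(1))R^d\leq500k^3\rho'R^d$.\qed

\subsection{Proof of Lemma \ref{lm:seed}}

Fix $\eps$ small in terms of $d,\delta,\rho$, and put $M=\eps^{-2d}$ and $\sigma=\eps^{3d}$. Let $k$ be given by Lemma \ref{lm:grow} with $A=3d+1$. For a centre $y$ and an integer $N_1$, write
\[
\Phi_L(h,r)=r^{-d}\max_{n\in N_1\{1,\dots,L\}^V}\#(\Delta_nh,B(y,r)).
\]

\emph{Step 1: one change of scale.} We claim that there is $\eps_2>0$, and for each gauge $\gamma_1$ there are $N_1$ and $L_0$, with the following property. If $L\geq L_0$, $r\geq r(L)$, and $(h,H)$ is $(\delta/4,\eps_2,\gamma_1)$-admissible on $B(y,2Mr)$, then
\begin{equation}\label{eq:step}
\Phi_L(h,r)\leq\sigma\quad\Longrightarrow\quad\Phi_{2L}(h,Mr/4)\leq\sigma/3.
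\end{equation}
By (ii), for small $\eps_2$ the pair $(\Delta_nh,H^{[1]})$ is $(\delta/8,\eps^{3d},\gamma_2)$-admissible on $B(y,Mr)$, with $\gamma_2$ independent of $n$. Take $N_1$ from Lemma \ref{lm:grow} for $\gamma_2$. That lemma gives
\[
|Z_{k+1}(h,H)\cap B(y,Mr/4)|\leq2\eps\sigma(Mr)^d.
\]
The polynomial $H^{[k+1]}$ has at most $C(k+2)^{|V|}\eps_2(Mr)^d\leq\eps\sigma(Mr)^d$ zeros in this ball. So $\Delta_n^{k+1}h$ has at most $3\eps\sigma(Mr)^d$ non-zero values there. By Lemma \ref{lm:test},
\[
\Phi_{2L}(h,Mr/4)\leq4^d\big(500(k+1)^3\big)^{|V|}\,3\eps\sigma.
\]
This is at most $\sigma/3$, because $k$ is bounded by a power of $\log(1/\eps)$.

\emph{Step 2: a starting point.} Apply Lemma \ref{lm:loc} with a parameter much smaller than $\eps_2$. This fixes $\eps_1$ and gives $Y$ and $r_1$. Suppose that $(u,G')$ is admissible on $B(y,r)$ and $(u,G'')$ on $B(y+s,r)$, with the same gap. Then Lemma \ref{lm:cut}(b) shows that $(\tau_su-u,\,G'\tau_sG'')$ is admissible on $B(y,r)$.

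Hence, increasing $r_1$ if necessary, there is a gauge $\gamma_1$ depending only on $\gamma$ with the following property. For $y\in Y$ and $r_1\leq r\leq R/4$, the function $\tau_su-u$ belongs to a $(\delta/4,\eps_2,\gamma_1)$-admissible pair on $B(y,r)$ whenever
\begin{equation}\label{eq:cases}
y+s\in Y\qquad\text{or}\qquad|s|\leq r.
\end{equation}
In the second case we use the multiplier of $B(y,2r)$ twice.

Take $N_1$ and $L_0$ for this $\gamma_1$. Choose $r_0$ larger than $r_1$, $r(L_0)$ and $N_1L_0\sum_{v\in V}|v|$. By tameness, the patterns of $u$ on the balls $B(y,2Mr_0)$, $y\in Y$, belong to a finite list independent of $u$ and $R$. Since $|Y|\geq cR^d$, two points $y$ and $y+me_1$ of $Y$ carry the same pattern, with $1\leq m\leq m_0$ and $m_0$ independent of $u$ and $R$. Put $h_j=\tau_{jme_1}u-u$. Then $\Phi_{L_0}(h_1,r)=0$ for $r_0\leq r\leq Mr_0$.

\emph{Step 3: iteration.} Put $N=N_1m_0!$. Fix $n\in(N\N)^V$ and an integer $q$ with $2^q\geq\max_vn_v$. Consider a geometric sequence of radii with ratio $M/4$ that starts in $[r_0,Mr_0]$ and ends at $R/50$. By \eqref{eq:step} and the first case of \eqref{eq:cases}, $\Phi_{L_0}(h_1,r)\leq\sigma$ at all these radii.

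If $R$ is large, then during the last $q$ steps \eqref{eq:step} applies to all $h_j$ with $j\leq2^q$ and all $L_0\leq L\leq2^qL_0$, by the second case of \eqref{eq:cases}. We have $h_{j+j'}=h_j+\tau_{jme_1}h_{j'}$, and $2\sigma/3+o(1)\leq\sigma$. So each of these steps doubles both $L$ and the range of $j$ for which $\Phi_L(h_j,\cdot)\leq\sigma$. At the last radius, the choice $j=n_{e_1}/m$ gives
\[
\#\big(\Delta_n(\tau_{n_{e_1}e_1}-1)u,\ B(y,R/50)\big)\leq\sigma R^d.
\]
This ball contains $\frac1{100}B$. Applying the remaining $|V|-1$ differences, we obtain $\#(\Delta_n^2u,\frac1{100}B)\leq2^{|V|}\sigma R^d\leq\rho R^d$.\qed

\end{document}
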